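# On the Structure of Liquids and Glasses: Forced layers and order of infinite range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liquids, glasses and granular packings are usually characterized by the radial distribution function $g(r)$, which contains no angular information [1]. Zhang and Kob found in simulations that the density around three touching particles forms alternating icosahedral and dodecahedral layers, whose amplitude decays exponentially, together with $g(r)$ [2,3]. Whether this order is general, and whether it can outrange $g(r)$, has remained open. Here we answer both questions analytically. We prove a sharp inequality, valid in every shell and for every configuration, by which radial oscillations force angular order. The pair structure fixes an exact component of the four-point function, and this component shows the observed layering, its dominant harmonic and its phase. We then show that in solids the order is not limited by any correlation length. The frozen structure of an elastic glass formed from an equilibrium liquid has a quadrupolar tail $\propto r^{-3}$ that is absent from the pair function. For bonds weighted by their virial, its amplitude is $15k_BTG/(2\pi M)$, where $G$ and $M$ are the shear and longitudinal moduli.

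---

Scattering from an isotropic material yields a function of a single wave number, so angular order has to be sought in higher correlation functions. Zhang and Kob attached a coordinate frame to each triplet of neighbouring particles and measured the mean density in that frame [2]. In a Lennard-Jones liquid the harmonic $l=6$ dominates, and icosahedral layers sit at the minima of $g(r)$. In silica $l=3$ dominates, and the order peaks where $g(r)=1$, for a reason that was left open [3]. The method has since been applied to granular packings, colloids, amorphous silicon and metallic glasses, and to the dynamic crossovers of supercooled liquids [4–8].

These results are numerical or experimental and concern intermediate distances. The available theory of higher correlations rests on superposition or convolution approximations [1,9], or on assuming short-ranged direct correlations [10]. Separately, the *stress* in amorphous solids is known to have $r^{-3}$ correlations. Lemaître derived them from force balance and isotropy [11], DeGiuli from a field theory [12], and Maier, Zippelius and Fuchs from the onset of elasticity [13] (see also [14]). We carry these ideas over to the particle density seen from a local frame. We report no simulations.

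Let $n$ be the number density and $n[1+u(\mathbf x)]$ the mean density in the frame of a triplet, with $r=|\mathbf x|$. The three sites of the frame are $\mathbf y_1=0$, $\mathbf y_2=d\,\mathbf e_2$ and $\mathbf y_3=d\,\mathbf e_3$, with an angle $\gamma$ between the unit vectors. Let $h_1(r)$ be the spherical mean of $u$ about $\mathbf y_1$, and $h_2(r)$ the average of its spherical means about $\mathbf y_2$ and $\mathbf y_3$.

Both are radial distribution functions minus one, with each central particle counted once per triplet. For rigid tetrahedra in silica they are the partial functions seen from Si and from O. For equilateral triplets the three particles are interchangeable, and hence $h_1=h_2=h$ exactly (see Methods).

The angular order is the difference $v=u-h_1$. We write $\sigma^2(r)$ for the mean of $v^2$ on the sphere of radius $r$, which is the angular power summed over all $l\ge1$. We also define

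$$
(\mathcal Rf)(r)=\frac1{2rd}\int_{|r-d|}^{r+d}s f(s)\,ds,\qquad
D(q)=1+j_0(qd')-2j_0(qd)^2 ,
$$

where $d'=|\mathbf y_2-\mathbf y_3|$ and $j_l$ are the spherical Bessel functions. The running mean $\mathcal R$ largely removes oscillations whose period is about $d$. Hats on functions denote Fourier transforms, and $P_l$ are the Legendre polynomials.

**Theorem 1.** *Let $u$ be locally square integrable.*

*(a) For every shell $a<r<b$,*

$$
\int_{\max(a-d,0)}^{b+d}\sigma^2\,r^2dr\;\ge\;C\int_a^b\left(h_2-\mathcal Rh_1\right)^2r^2dr,
\qquad C=\frac{2}{\sup_qD}\ge1. \tag{1}
$$

*For equilateral triplets $C=16/9$, and this constant is optimal.*

*(b) If $u$ is square integrable, then $v=v_f+v_\perp$, where*

$$
v_f=\int_0^\infty\frac{q^2dq}{2\pi^2}\,\frac{\hat h_2-j_0(qd)\hat h_1}{D(q)}
\sum_{l\ge1}(2l+1)\,j_l(qd)\,j_l(qr)\left[P_l(\hat{\mathbf x}\cdot\mathbf e_2)+P_l(\hat{\mathbf x}\cdot\mathbf e_3)\right]. \tag{2}
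$$

*The two parts are orthogonal on every sphere $|\mathbf q|=q$. For equilateral triplets the power of $v_f$ at wave number $q$ is $2(1-s)/(1+2s)$ times the radial power, with $s=j_0(qd)$.*

*(c) For equilateral triplets, suppose that $u\to0$ at infinity and that $u(-\mathbf x)=u(\mathbf x)$ for $r>R$. Then $u=0$ for $r>R$.*

The theorem needs neither equilibrium nor a potential, so it covers hot and supercooled liquids, glasses and packings alike. By Eq. (1) there is no distance beyond which the density is isotropic while $h$ still oscillates. If $h$ is a damped wave with wave number $q$ and decay length $\xi$, and $qd>\cosh(d/\xi)$, the angular order has a decay length of at least $\xi$.

Equation (2) is the interference pattern of spherical waves centred on the three sites. Sums of site-centred functions are a familiar ansatz for molecular liquids [15]. Here the sum is an exact projection, and we call it the forced component. At wave number $q$ its angular power spectrum, defined as in Ref. [2], is proportional to

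$$
w_l=\frac{j_l(qd)^2}{j_0(qd)^2}\,\left[1+P_l(\cos\gamma)\right]. \tag{3}
$$

The Lennard-Jones mixture has $qd\approx7.7$ at the main peak of its structure factor [16]. Silica has $qd\approx4.5$ for the Si–O bond and the peak near 2.8 Å$^{-1}$ [17]. Both values lie close to zeros of $j_1$, where Eq. (3) is elementary (Table 1). The largest weights are at $l=6$ and $l=3$, as observed. In the equilateral case the forced angular power is 1.39 times the radial one, so at least 58% of the signal at this wave number is lost in the spherical average.

**Table 1. Spectrum $w_l$ of the forced component.**

| $\gamma$, $qd$ | $l=1$ | 2 | 3 | 4 | 5 | 6 | 7 | $\ge8$ |
|---|---|---|---|---|---|---|---|---|
| 60°, 7.725 | 0 | 0.88 | 0.24 | 0.12 | 1.39 | **1.89** | 0.95 | $\le0.25$ |
| 109.47°, 4.493 | 0 | 0.67 | **1.74** | 0.54 | 0.08 | 0.02 | $<0.01$ | $<0.01$ |

The phases follow from $j_l(qr)\simeq\sin(qr-l\pi/2)/(qr)$. Suppose that the oscillations come from one narrow peak, with the same line shape in $h_1$ and $h_2$. Then even harmonics oscillate in phase or in antiphase with $h_1$, and odd harmonics are shifted by a quarter period. Tetrahedral order, being odd, peaks where $g(r)=1$. This accounts for the observation of Ref. [3], and ties it to the parity of $l$ rather than to the openness of the network.

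For equilateral triplets the $l=6$ term is in antiphase with $h$, and 65% of its power lies in the icosahedral harmonic. That harmonic has maxima at the 12 vertices of an icosahedron and minima at the 20 vertices of the dual dodecahedron. The forced component therefore puts icosahedral layers at the minima of $g(r)$ and dodecahedral layers at the maxima. The two are one pattern with opposite signs.

By part (c) this cannot be the entire structure. Both polyhedra are centrosymmetric, so order of odd parity has to be present as well. Also, the layers do not by themselves indicate icosahedral packing, since they appear for particles placed independently in a Gaussian random medium (see Methods).

Theorem 1 shows that angular order reaches at least as far as radial order. We now show that it can reach infinitely farther. For this we weight each interacting pair by its virial, that is, its force times its length. We take the polar axis along the bond and average the origin uniformly along it. The third particle only fixes the azimuth, over which we also average.

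Let $W$ be the resulting $u$, multiplied by the mean virial per unit volume, and write $W=\sum_lW_l(r)P_l(\cos\theta)$. For a given pair potential, $W$ is computed from the particle positions alone. With $g$ the ordinary pair function, define

$$
\Pi(r)=W_0(r)+3nk_BT\,[g(r)-1],\qquad \Gamma(r)=4\pi\int_0^r\Pi(s)\,s^2ds .
$$

Thus $\Pi/3$ is the excess pressure at distance $r$ from a particle.

**Theorem 2.** *Consider a homogeneous system with central pair forces of finite range that is in mechanical balance at temperature $T\ge0$, in the sense of Eq. (8). Then for almost every $r$*

$$
W_2(r)=\frac{15}{8\pi}\,\frac{\Gamma(r)}{r^3}-\frac52\,\Pi(r). \tag{4}
$$

*Suppose that the integrated covariance $\chi$ of pressure and density converges. Then*

$$
W_2(r)\simeq\frac{45}{8\pi}\,\frac{\chi/n-k_BT}{r^3}. \tag{5}
$$

*Equation (5) holds on average over shells $R<r<2R$ as $R\to\infty$, and pointwise if $r^3\Pi\to0$.*

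In an equilibrium fluid, thermodynamics gives $\chi=nk_BT$, and the tail cancels. This is consistent with the exponential decay found in Refs. [2,3]. A glass is in mechanical balance but is not bound by that thermodynamic relation. Unless it happens to obey it, its orientational correlations are not even integrable. At $T=0$, any covariance between pressure and density suffices. Equation (4) is the analogue, for the density around a bond, of Lemaître's relations between stress autocorrelations [11].

It remains to find a case in which the amplitude is known to be non-zero, and to return to the unweighted triplets of Ref. [2]. We consider an equilibrium liquid whose configurations fall into long-lived glass states. We take the triplet from one configuration and the distant particle from an independent configuration of the *same* state. The resulting function $u'$ measures the frozen, or time-averaged, structure. We make three assumptions.

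1. The equilibrium function $u$ is absolutely integrable.
2. Within each state, a weak external potential acts through its Boltzmann factor, and linear response holds.
3. On large scales the states respond as an isotropic elastic solid with moduli $G$ and $M$, and the mean local structure follows the local strain.

By the third assumption, a strain $\varepsilon$ changes the density of frames with a given orientation by a factor $1+\Lambda:\varepsilon$. The tensor $\Lambda$ is a material constant, fixed in the frame. We denote its traceless part by $\Lambda'$.

**Theorem 3.** *Under assumptions 1–3, for any choice of frame and weight,*

$$
u'(\mathbf x)\simeq-\frac{3k_BT}{4\pi M}\,\frac{\hat{\mathbf x}\cdot\Lambda'\cdot\hat{\mathbf x}}{r^3} \tag{6}
$$

*at large $r$, in the sense of smooth averages on the scale $r$. For the virial weight this becomes*

$$
W_2'(r)\simeq\frac{15}{2\pi}\,\frac GM\,\frac{k_BT}{r^3}. \tag{7}
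$$

The amplitude in Eq. (7) depends on the potential only through $G/M$, and it is positive whenever the material is rigid. A single particle has $\Lambda'=0$, so the frozen pair function has no such term. Neither do the harmonics with $l\neq2$. Wherever the layers decay exponentially, they must therefore give way to a quadrupole.

For equilateral triplets, symmetry aligns this quadrupole with the normal $\mathbf m$ of the triangle. Assuming that the triangles deform affinely gives the estimate $u'\approx(3k_BT/2\pi M)\,P_2(\hat{\mathbf x}\cdot\mathbf m)/r^3$.

Zhang and Kob related the range of the layers to the structure factor at small wave number through a similarity of temperature dependences [2]. For the tail there is an explicit link. The known relation $nk_BT/M=(1-f_0)S(0)$, where $f_0$ is the frozen fraction of long-wavelength density fluctuations [18], makes the prefactor of Eq. (6) measurable by scattering.

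Because $S(0)$ is small in dense liquids, the tail is weak. It is best sought in Fourier space, where it gives $\hat u'$ the direction-dependent term $(k_BT/M)\,\hat{\mathbf q}\cdot\Lambda'\cdot\hat{\mathbf q}$ as $q\to0$. If the states have a finite lifetime, we expect a cut-off at the distance that sound travels in that time, as for the stress [13].

In conclusion, angular order around triplets is a necessary companion of radial order, with a sharp lower bound in every shell. In the frozen structure of an elastic glass its range is infinite. Theorems 1 and 2 involve no approximation, and Theorem 3 rests on the three stated assumptions. We have not shown that the remainder $v_\perp$ is small in any particular liquid, nor computed $\chi$ for single snapshots of a given quench. Both can be measured from particle coordinates, and $v_\perp$ isolates the angular information that the radial functions do not already contain.

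## Methods

**Exchange symmetry.** Real triplets are only approximately equilateral. We replace each by the equilateral triangle of side $d$ that has the same centroid and plane and minimizes the summed squared displacements. We attach the frame to this triangle. For an ideal triplet it is the frame of Ref. [2].

Permuting the particle labels permutes the three vertices, and every such permutation is realized by a rotation of space. Since $u$ is averaged over all six orderings, it is invariant under these rotations. Hence $h_2=h_1$, even for a single configuration. Parts (a) and (b) hold for any function $u$, and thus also in the original frame, with $h_2$ measured from the nominal sites.

**Lower bound in a shell.** Brackets denote the scalar product in $L^2(\mathbb R^3)$. For a radial function $f$, the mean of $f(|\mathbf x-\mathbf y_2|)$ over the sphere $|\mathbf x|=r$ is $\mathcal Rf(r)$. The operator $\mathcal R$ is convolution with the uniform measure on a sphere of radius $d$. It is therefore self-adjoint, with Fourier multiplier $s=j_0(qd)$.

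Let $f=h_2-\mathcal Rh_1$ for $a<r<b$ and $f=0$ otherwise. Define

$$
\Psi(\mathbf x)=f(|\mathbf x-\mathbf y_2|)+f(|\mathbf x-\mathbf y_3|)-2\mathcal Rf(r).
$$

This function vanishes outside $a-d\le r\le b+d$ and has zero mean on every sphere about the origin. Thus

$$
\langle v,\Psi\rangle=\langle u,\Psi\rangle=2\langle h_2,f\rangle-2\langle h_1,\mathcal Rf\rangle=2\|f\|^2 .
$$

Its Fourier transform is $\hat f(q)\,p(\mathbf q)$, where

$$
p(\mathbf q)=e^{-i\mathbf q\cdot\mathbf y_2}+e^{-i\mathbf q\cdot\mathbf y_3}-2s .
$$

The mean of $|p|^2$ over directions is $2+2j_0(qd')-4s^2=2D$. Plancherel's theorem gives $\|\Psi\|^2\le2\sup D\,\|f\|^2$, and the Cauchy–Schwarz inequality on the support of $\Psi$ then gives Eq. (1). In general $D\le2$. For $d'=d$ we have $D=(1-s)(1+2s)$, whose maximum is $9/8$, at $s=1/4$.

For a damped wave $h=\mathrm{Re}(Ae^{i\kappa r})/r$ with $\kappa=q+i/\xi$, the operator $\mathcal R$ multiplies $A$ by $j_0(\kappa d)$. Since $|\sin z|\le\cosh(\mathrm{Im}\,z)$, we have $j_0(\kappa d)\ne1$ when $qd>\cosh(d/\xi)$. Applying Eq. (1) to shells one period thick gives the bound on the decay length.

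**Forced component.** On each sphere $|\mathbf q|=q>0$ we project $\hat v$ onto $p$. The function $p$ is not identically zero there, so $D>0$. It has zero mean, and the mean of $\hat u\,e^{i\mathbf q\cdot\mathbf y}$ is the transform of the spherical mean of $u$ about $\mathbf y$. Hence the mean of $\hat v\,p^*$ is $2(\hat h_2-s\hat h_1)$, and the projection is

$$
\hat v_f=\frac{\hat h_2-s\hat h_1}{D}\,p .
$$

As a projection of $\hat v$, it is square integrable. Fourier inversion and the addition theorem

$$
j_0(q|\mathbf x-\mathbf y|)=\sum_l(2l+1)\,j_l(qd)\,j_l(qr)\,P_l(\hat{\mathbf x}\cdot\hat{\mathbf y}),\qquad|\mathbf y|=d,
$$

give Eq. (2). The power of $\hat v_f$ is $2|\hat h_2-s\hat h_1|^2/D$. For equilateral triplets this equals $2|\hat h|^2(1-s)/(1+2s)$.

**Optimality.** Consider Poisson points whose local intensity is the exponential of a Gaussian field with isotropic covariance $\epsilon c(r)$. The many-body distribution functions of this process are exact products of $g=e^{\epsilon c}$ [19]. For ideal triplets,

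$$
u=\exp\Big[\epsilon\sum_{j=1}^3c(|\mathbf x-\mathbf y_j|)\Big]-1 .
$$

Take $\hat c\ge0$ smooth and compactly supported. As $\epsilon\to0$, $u/\epsilon$ converges in $L^2$ to a sum of three identical spherical waves, for which $v_\perp=0$. Now set $a=0$ and $b=\infty$, and concentrate $\hat c$ near a wave number with $s=1/4$. The ratio of the two integrals in Eq. (1) then tends to $16/9$. Concentrating $\hat c$ near $qd=7.725$ instead gives the layers described in the main text.

**Absence of inversion symmetry.** One of the symmetry rotations of $u$ maps $\mathbf y_1$ to $\mathbf y_2$. Inversion symmetry about $\mathbf y_1$ therefore implies $u(2\mathbf y_2-\mathbf x)=u(\mathbf x)$ for $|\mathbf x-\mathbf y_2|>R$.

For $r>R$ and $\mathbf x\cdot\mathbf y_2\ge0$, the two inversions give $u(\mathbf x)=u(-\mathbf x)=u(\mathbf x+2\mathbf y_2)$. The new point satisfies the same two conditions. Iterating and using $u\to0$ gives $u(\mathbf x)=0$. The other half-space follows by inversion.

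**Spectrum and icosahedral content.** The spherical mean of $P_l(\hat{\mathbf x}\cdot\mathbf a)P_l(\hat{\mathbf x}\cdot\mathbf a')$ is $P_l(\mathbf a\cdot\mathbf a')/(2l+1)$, which gives Eq. (3). At a zero $x$ of $j_1$, the recurrence $j_{l+1}=(2l+1)j_l/x-j_{l-1}$ yields the ratios $j_l/j_0$.

- For $x=7.725$ and $l=2,\dots,8$ they are $-1$, $-0.647$, $0.414$, $1.129$, $1.194$, $0.880$, $0.515$. Here $j_0=0.128$.
- For $x=4.493$ and $l=2,\dots,6$ they are $-1$, $-1.113$, $-0.733$, $-0.356$, $-0.139$.

The remaining harmonics are bounded by the sum rule $\sum_l(2l+1)(j_l/j_0)^2=1+x^2$, valid at these zeros, together with $1+P_l\le2$.

At $x=7.725$, both $j_6(x)$ and $1+2s$ are positive, while $j_6(qr)\simeq-j_0(qr)$ at large $r$. The $l=6$ term is thus a positive multiple of $-hB$, with $B=P_6(\hat{\mathbf x}\cdot\mathbf e_2)+P_6(\hat{\mathbf x}\cdot\mathbf e_3)$. The phase relations have corrections of order $l^2/(qr)$ and, for a damped wave, of order $d/\xi$.

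The icosahedral harmonic is $I=\sum_{\mathbf a}P_6(\hat{\mathbf x}\cdot\mathbf a)$, summed over the six five-fold axes. At a vertex, $I=1+5P_6(1/\sqrt5)=2.64$. Adjacent vertices are $63.43^\circ$ apart, so two of them can be placed at $\delta=1.72^\circ$ from $\mathbf e_2$ and $\mathbf e_3$. Five-fold symmetry gives $I(\mathbf e_j)=2.64\,P_6(\cos\delta)+O(\delta^5)=2.615$. The overlap of $B$ with $I$ is positive, and its normalized square is

$$
\frac{(2\times2.615)^2}{(6\times2.64)\times2\,[1+P_6(1/2)]}=0.65 .
$$

**Mechanical balance.** Let $\langle\cdot\rangle_0$ be the average with the origin on a typical particle, and let $\mathbf F_i$ be the total force on particle $i$. We assume that the particle number and the absolute virial in bounded regions have finite averages $\langle\cdot\rangle_0$. Mechanical balance means that

$$
\Big\langle\sum_{i\ne0}\big[k_BT\,\nabla\!\cdot\mathbf w(\mathbf x_i)+\mathbf w(\mathbf x_i)\cdot\mathbf F_i\big]\Big\rangle_0=0 \tag{8}
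$$

for all smooth, compactly supported vector fields $\mathbf w$.

At $T=0$ this holds because $\mathbf F_i=0$. At $T>0$ it is the Born–Green equation [1]. It holds in any stationary state whose velocities are Maxwellian and independent of the positions. To see this, set the time derivative of $\langle\sum_{i\neq0}\mathbf p_i\cdot\mathbf w(\mathbf x_i-\mathbf x_0)\rangle$ to zero, where $\mathbf p_i$ are the momenta.

**Quadrupole identity.** Choose $\mathbf w=\mathbf x\,\psi(r)$. Since $\mathbf w(0)=0$, the particle at the origin may be included in the force term.

Consider a bond from $\mathbf x_i$ to $\mathbf x_j$ with unit vector $\mathbf e$, length $\ell$ and repulsive force $\mathcal F$. It contributes $\mathcal F\,\mathbf e\cdot[\mathbf w(\mathbf x_j)-\mathbf w(\mathbf x_i)]$. Following Irving and Kirkwood [20], we write this difference as an integral along the bond:

$$
\mathcal F\ell\int_0^1\left[\psi(r_t)+r_t\,\psi'(r_t)\cos^2\theta_t\right]dt .
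$$

Here $r_t$ is the distance from the running point to the origin, and $\theta_t$ is the angle between that direction and $\mathbf e$.

By homogeneity, averaging bonds around particles is the same as averaging particles around bonds. The uniform backgrounds drop out, because $\psi+r\psi'\cos^2\theta$ and $\nabla\cdot\mathbf w=3\psi+r\psi'$ are derivatives of compactly supported functions. Equation (8) becomes

$$
\int d^3x\,\Big\{W\left[\psi+r\psi'\cos^2\theta\right]+nk_BT\,(g-1)\left[3\psi+r\psi'\right]\Big\}=0 .
$$

The spherical mean of $W\cos^2\theta$ is $W_0/3+2W_2/15$. Also, $\int\Pi\psi\,d^3x=-\int\Gamma\psi'\,dr$. Therefore

$$
\int_0^\infty\psi'(r)\left[4\pi r^3\Big(\frac\Pi3+\frac{2W_2}{15}\Big)-\Gamma\right]dr=0 .
$$

The derivative $\psi'$ can be any smooth function with compact support in $(0,\infty)$, since $\psi$ need not vanish near the origin. This proves Eq. (4).

The local pressure is $k_BT$ times the local density plus one third of the local virial. Its covariance with the density, integrated over balls of growing radius, is $\chi=n\Gamma(\infty)/3+nk_BT$. The last term is the self-correlation of the kinetic part. Inserting this into Eq. (4) gives the pointwise form of Eq. (5). Without any assumption on $r^3\Pi$,

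$$
\int_R^{2R}W_2\,r^2dr=\frac{15}{8\pi}\int_R^{2R}\frac{\Gamma(r)}r\,dr-\frac{5}{8\pi}\left[\Gamma(2R)-\Gamma(R)\right]\;\longrightarrow\;\frac{15\ln2}{8\pi}\,\Gamma(\infty).
$$

In an equilibrium fluid, $\chi=k_BT\,\partial P/\partial\mu=nk_BT$, where $P$ is the pressure and $\mu$ the chemical potential.

**Frozen structure.** Let $\mathcal N$ be the microscopic weighted density of frames at the origin with a fixed orientation, and let $\nu$ be its mean. Take a smooth function $\varphi$ whose support is compact and avoids the origin. Set $\Phi(\mathbf x)=\varphi(\mathbf x/R)$ and $N_\Phi=\sum_i\Phi(\mathbf x_i)$.

We evaluate the mean of $\mathcal NN_\Phi$ twice, first with both factors in one configuration and then with the factors in two independent configurations of one state. The difference is their covariance within a state, averaged over states. By assumption 2 this equals $-k_BT\,\delta\nu$, where $\delta\nu$ is the linear response of $\nu$ to the potential $\Phi$. Hence

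$$
n\int u'\,\Phi\,d^3x=n\int u\,\Phi\,d^3x+k_BT\,\frac{\delta\nu}\nu . \tag{9}
$$

As $R\to\infty$, the first term on the right vanishes by assumption 1. By assumption 3, $\delta\nu/\nu\to\Lambda:\varepsilon(0)$.

The body force $-n\nabla\Phi$ produces a displacement $\nabla\zeta$ with $M\nabla^2\zeta=n\Phi$. The strain at the origin is therefore

$$
\varepsilon_{ab}(0)=\partial_a\partial_b\zeta(0)=-\frac{n}{4\pi M}\int\frac{3\hat x_a\hat x_b-\delta_{ab}}{r^3}\,\varphi(\mathbf x)\,d^3x ,
$$

independently of $R$. This is the far field familiar from Eshelby's inclusion problem [21]. Equation (9) now gives

$$
\lim_{R\to\infty}\int u'(\mathbf x)\,\varphi(\mathbf x/R)\,d^3x=-\frac{3k_BT}{4\pi M}\int\frac{\hat{\mathbf x}\cdot\Lambda'\cdot\hat{\mathbf x}}{r^3}\,\varphi(\mathbf x)\,d^3x ,
$$

which is the precise meaning of Eq. (6).

For bonds, axial symmetry gives $\Lambda'=\lambda(\mathbf{ee}-\mathbb 1/3)$. With the virial weight, $\nu$ is the mean virial per unit volume. A traceless strain changes the virial tensor by $\nu\lambda$ times the directional mean of $\mathbf{ee}\,(\mathbf e\cdot\varepsilon\cdot\mathbf e)$, that is, by $(2/15)\nu\lambda\,\varepsilon$. The kinetic stress is isotropic, so Hooke's law requires this change to be $-2G\varepsilon$. Hence $\nu\lambda=-15G$. Inserting this into $W'=\nu u'$, with $\hat{\mathbf x}\cdot\Lambda'\cdot\hat{\mathbf x}=\tfrac23\lambda P_2(\cos\theta)$, gives Eq. (7).

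As a check, take instead $\varphi=1$ near the origin. The dilation there is $n/M$, and the pressure changes by $-Kn/M$, where $K=M-4G/3$ is the bulk modulus. The frozen covariance of pressure and density is then $\chi'=nk_BT(1-K/M)$. It has no self term, so $\Gamma'(\infty)=3\chi'/n=4k_BTG/M$. The derivation of Eq. (4) also applies when the reference particle is taken from the second configuration, and it returns Eq. (7).

For equilateral triplets, three-fold symmetry gives $\Lambda'=\lambda(\mathbf{mm}-\mathbb 1/3)$. An affine traceless strain multiplies the density of normals by $1-3\,\mathbf m\cdot\varepsilon\cdot\mathbf m$. This gives $\lambda=-3$ and the estimate quoted in the main text.
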